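\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{\bf The Value of Within-Subject Dependence in Functional Regression: Exact Minimax Risk under Staggered Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wearable device yields a long and strongly dependent record that may cover only a small part of the time range under study. We show that using the dependence can then change the rate at which a regression curve is estimated, and we determine the best possible gain. For $N$ subjects, each measured $M$ times in a window of length $\delta$, we express the minimax risk through the minimum-variance spectrum of the errors. Under uniformly staggered entry, an estimator built from fewer than $\sqrt{N\delta}$ block averages per subject attains this risk, up to a vanishing shortening of the records and an error $o(1/N)$. The constant is exact whenever the rate is slower than $1/N$. The errors may be nonstationary, non-Gaussian and long-range dependent, their covariance is unknown, and $M$ may be any power of $N$. For coefficients of smoothness $s$ and subject curves of H\"older exponent $\alpha$, the minimax rate is
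\[
(NM)^{-2s/(2s+1)}+\min\bigl\{N^{-2s/(2s+1)},\ (\delta^\alpha+M^{-1/2})/(N\delta)\bigr\}.
\]
Pooled linear smoothers can miss this rate by a power of $N$. We extend the rate to nonrandom entry times and nonlinear links.
\end{abstract}

\noindent{\it Keywords:} Divide and conquer, Functional snippets, Generalized least squares, Minimax efficiency, Working independence.

\section{Introduction}

Participants in accelerometer studies typically wear a device for about a week and contribute some ten thousand measurements. The scientific question often concerns a longer time scale, such as the seasonal pattern of activity and its association with body mass index. A basic model is
\begin{equation}\label{eq:model}
Y_{im}=X_i^\top\beta(t_{im})+U_i(t_{im})+\xi_{im},\qquad i=1,\dots,N,\quad m=0,\dots,M-1,
\end{equation}
where $X_i$ holds the covariates of subject $i$, $U_i$ is that subject's deviation from the mean curve, and $\xi_{im}$ is measurement noise. Each record covers a fraction $\delta$ of the time range. Since $M$ may far exceed $N$, the covariance matrix of a record can be neither estimated without restrictions nor inverted cheaply. Two questions follow. How much accuracy is there to gain from the dependence? Can all of it be obtained at reasonable cost when the dependence is unknown?

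Generalized estimating equations \citep{liang1986} and quadratic inference functions \citep{qu2000} exploit dependence through a working model. \citet{manschot2022} scale this approach to wearable data by splitting each record into blocks and combining the blocks with an empirical weight matrix. Their estimator is optimal among those built on the same moment conditions, and their theory for long records requires the number of parameters to be $o(N^{1/7})$. It assumes that every subject is seen in every block, and it does not compare the estimator with all possible procedures.

The nonparametric literature suggests that the gain is modest. For bounded $M$, correct weighting lowers the variance by a constant factor \citep{lin2000,wang2003,cheng2016}. For growing $M$ and measurements spread over the whole time range, smoothers that ignore the dependence already attain the minimax rate for the mean \citep{cai2011}; see also \citet{zhang2016} and \citet{gupta2026}. Records confined to short windows are known as functional snippets, and their mean is likewise estimated by pooled smoothing \citep{lin2021,lin2022}.

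The closest precedent for a larger gain comes from rotating panel surveys. \citet{patterson1950} showed how overlapping samples sharpen the estimate of a current level. Variance formulas and recursions for best linear unbiased estimators are available when the correlation is exchangeable or autoregressive \citep{nijman1991,kowalski2015}. In functional data analysis, \citet{liebl2019} integrate estimated derivatives to remove the bias caused by systematically missing parts. To our knowledge, no minimax theory is available for shrinking windows, with either known or unknown dependence.

We make three contributions.
(i) We find the minimax risk in \eqref{eq:model} for every error autocovariance, and we attain it without knowing the autocovariance. No mixing, decay, smoothness or stationarity condition is placed on $U_i$.
(ii) We derive the minimax rate jointly in $N$, $M$ and $\delta$, and prove that pooled linear smoothing does not attain it. For differentiable subject curves, windows of vanishing length give the same $1/N$ rate as complete follow-up, provided they are measured intensively enough.
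(iii) We show that the rate persists for nonrandom entry times, unequal record lengths and nonlinear links.

The gain arises because a short, dense record carries one noisy reading of the level of $\beta$ but a precise reading of its change. Overlapping records can be chained, so subjects far from $t$ help to estimate $\beta(t)$. Two further observations make the gain attainable. Random entry turns the covariance of a record into a Toeplitz matrix even when $U_i$ is nonstationary. For every such matrix, smoothed block averages retain the low-frequency information of a slightly shorter record.

Section \ref{s:setup} sets out the problem and a running example. Section \ref{s:est} constructs the estimator, and Section \ref{s:theory} states the results. Section \ref{s:impl} treats computation, and Section \ref{s:disc} discusses the scope of the theory. Proofs are in the Appendix.

\section{Problem Setup}\label{s:setup}

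Until Section \ref{ss:general}, time is the circle $[0,1)$, as for a daily or yearly cycle. Measurements are spaced $1/P$ apart for an integer $P\ge M$. Thus $t_{im}=A_i+m/P$ modulo one and $\delta=M/P$. The entry time $A_i$ is uniform on the circle. Subjects are independent and identically distributed, and $X_i\in\R^q$, $A_i$ and $(U_i,\xi_i)$ are mutually independent. The process $U_i$ is jointly measurable with mean zero. The $\xi_{im}$ have mean zero and variance $\sigma^2>0$, and are uncorrelated with each other and with $U_i$.

Let $e_k(t)=\exp(2\pi\sqrt{-1}\,kt)$, and write $*$ for conjugate transpose. The time-averaged autocovariance is
\[
c(u)=\E\int_0^1U_i(a)U_i(a+u)\,da=\sum_{l\in\mathbb Z}f_le_l(u),\qquad f_l=\E\Bigl|\int_0^1U_i\overline{e_l}\Bigr|^2 .
\]
Because $A_i$ is uniform, the error vector $\varepsilon_i=\{U_i(t_{im})+\xi_{im}\}_m$ has the Toeplitz covariance matrix
\begin{equation}\label{eq:Sigma}
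\Sigma=\sum_lf_lv_lv_l^*+\sigma^2\mI,\qquad v_l=\{e_l(m/P)\}_{m=0}^{M-1}.
\end{equation}
Define the \emph{information spectrum} $I_M(k)=v_k^*\Sigma^{-1}v_k$. Its reciprocal is the minimum-variance spectrum of \citet{capon1969}:
\begin{equation}\label{eq:capon}
\frac1{I_M(k)}=\min\{w^*\Sigma w:\ w^*v_k=1\}\in\Bigl[\frac{\sigma^2}M,\ c(0)+\frac{\sigma^2}M\Bigr].
\end{equation}
Working independence corresponds to the choice $w=v_k/M$.

Write $\beta=\sum_k\theta_ke_k$ and $\Gamma=\E(X_iX_i^\top)$. Let $\|\theta\|_\Gamma^2=\theta^*\Gamma\theta$ and $\|\beta\|_\Gamma^2=\int\beta^\top\Gamma\beta$. For $s>1$ and $B>0$, the parameter space is the Sobolev ball
\[
\cB=\Bigl\{\beta:\ \sum_ka_k^2\|\theta_k\|_\Gamma^2\le B^2\Bigr\},\qquad a_k=(1+|k|)^s .
\]
Our benchmark is the functional of \citet{pinsker1980}, evaluated at the information spectrum:
\begin{equation}\label{eq:R}
\cR_M=\inf_{(\lambda_k)}\Bigl\{B^2\sup_k\frac{(1-\lambda_k)^2}{a_k^2}+\sum_k\lambda_k^2V_k\Bigr\},\qquad V_k=\frac q{NI_M(k)}.
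\end{equation}

Put $L=\log N$. For a fixed constant $C_0\ge2$, we use the following conditions.
\begin{itemize}
\item[(A1)] $\|X_i\|\le C_0$, $\Gamma\succeq\mI/C_0$ and $c(0)\le C_0$.
\item[(A2)] $\E(w^\top\varepsilon_i)^4\le(\sqrt N/L)(w^\top\Sigma w)^2$ for all $w\in\R^M$.
\item[(A3)] $M\le N^{C_0}$ and $N\delta\ge L^{10}$.
\end{itemize}
Condition (A2) lets the kurtosis grow almost as fast as $\sqrt N$. In (A3), $N\delta$ is the mean number of subjects under observation at any one time. Limits are taken as $N\to\infty$ with $q,s,B,\sigma,C_0$ fixed, while $M$, $P$ and the distributions may depend on $N$. All $o(\cdot)$ terms, and the constants in $\lesssim$ and $\asymp$, are uniform under the stated conditions.

\medskip
\textit{Random Intercept Example}: Let $U_i$ be constant in time with variance $\rho$, and put $D_b(x)=b^{-1}\sum_{m=0}^{b-1}e_m(x)$. Splitting $v_k$ into its mean and its deviations from the mean gives
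\[
I_M(k)=\frac{M|D_M(k/P)|^2}{\sigma^2+M\rho}+\frac M{\sigma^2}\bigl\{1-|D_M(k/P)|^2\bigr\}.
\]
The first term comes from the level of the record and never exceeds $1/\rho$. The second comes from changes within the record.

\section{Distributed and Combined Estimation}\label{s:est}

\subsection{Partitioning}

Set
\[
\Delta=L\sqrt{\delta/N},\qquad b=\max(1,\lfloor\Delta P\rfloor),\qquad r=\lceil L^2\rceil,\qquad M'=M-2r(b-1).
\]
Blocks consist of $b$ consecutive measurements. Let $(g_m)_{m=0}^{r(b-1)}$ be the $r$-fold convolution of the uniform distribution on $\{0,\dots,b-1\}$. Each record is reduced to the smoothed block averages
\[
Z_{ij}=\sum_mg_mY_{i,jb+m},\qquad j=0,\dots,J-1,
\]
where $j$ runs over the nonnegative integers with $jb+r(b-1)\le M-1$. In matrix form, $Z_i=GY_i$. This is a standard decimation filter \citep{hogenauer1981}. Repeated averaging prevents strong high-frequency noise from leaking into the summaries. For large $N$, (A3) gives
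\begin{equation}\label{eq:sizes}
J\le M/b\le2\delta/\Delta=2\sqrt{N\delta}/L,\qquad M'\ge(1-3L^{-2})M .
\end{equation}
With $z_l=Gv_l$, the summaries satisfy
\begin{equation}\label{eq:Z}
Z_i=\mu(A_i)X_i+G\varepsilon_i,\qquad \mu(a)=\sum_le_l(a)z_l\theta_l^\top\in\R^{J\times q}.
\end{equation}

\subsection{Pilot Fit and Weight Matrix}

Following the usual device in adaptive estimation \citep{bickel1982}, we reserve a vanishing share of subjects for nuisance quantities. Groups 1 and 2 each have $N_1=\lfloor N/L\rfloor$ subjects. Group 3 has the remaining $N_3$. Let $\widehat\Gamma_1$ and $\widehat\Gamma_3$ be the averages of $X_iX_i^\top$ in groups 1 and 3.

In group 1, fit \eqref{eq:Z} by ordinary least squares, taking each entry of $\mu$ to be an unrestricted trigonometric polynomial of degree $d=\lceil2/\Delta\rceil$. Call the fit $\widetilde\mu$. For subjects in the other groups, let $R_i=Z_i-\widetilde\mu(A_i)X_i$. From group 2, compute
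\[
\widehat S=\frac1{N_1}\sum_{i\in\text{group 2}}\omega_iR_iR_i^\top+\nu\mI,\qquad \omega_i=\frac{X_i^\top\widehat\Gamma_1^{-1}X_i}q,\qquad \nu=\frac1{bL}.
\]

\subsection{Combination Step}

For $|k|\le n=\lfloor1/(\Delta L^2)\rfloor$, define block weights and a variance estimate by
\[
\widehat y_k=\frac{\widehat S^{-1}z_k}{z_k^*\widehat S^{-1}z_k},\qquad \widehat V_k=\frac qN\,\widehat y_k^*\widehat S\,\widehat y_k .
\]
Group 3 then corrects the pilot in one step:
\begin{equation}\label{eq:thetahat}
\widehat\theta_k=\int_0^1\overline{e_k(a)}\{\widehat y_k^*\widetilde\mu(a)\}^\top da+\widehat\Gamma_3^{-1}\frac1{N_3}\sum_{i\in\text{group 3}}X_i\,\overline{e_k(A_i)}\,\widehat y_k^*R_i .
\end{equation}
Let $(\widehat\lambda_k)$ minimize the criterion in \eqref{eq:R}, with $\widehat V_k$ in place of $V_k$, among sequences that vanish for $|k|>n$. The estimator is
\[
\widehat\beta=\sum_{|k|\le n}\widehat\lambda_k\widehat\theta_ke_k .
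\]
A reported estimate, whether $\widehat\theta_k$ or $\widehat\beta$, is replaced by zero if it is undefined or its norm exceeds $N$.

\section{Asymptotic Theory}\label{s:theory}

\subsection{Theory for Arbitrary Dependence}

The lower bound applies to all estimators and to every choice of entry times.

\begin{theorem}[Efficiency bound]\label{t:lower}
Assume (A1). Let $U_i$ be stationary Gaussian with known autocovariance $c$, and let the $\xi_{im}$ be independent Gaussian noise. Let the entry times have any distribution, possibly degenerate, independent of the covariates and errors. Then
\[
\inf_{\check\beta}\sup_{\beta\in\cB}\E\|\check\beta-\beta\|_\Gamma^2\ge\pi^{-2}\cR_M .
\]
If $N\cR_M\to\infty$, the factor $\pi^{-2}$ can be replaced by $1-o(1)$.
\end{theorem}

\begin{theorem}[Efficiency under unknown dependence]\label{t:upper}
In the setting of Section \ref{s:setup}, assume (A1)--(A3). Uniformly over $\beta\in\cB$ and $|k|\le n$,
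\[
\E\|\widehat\theta_k-\theta_k\|_\Gamma^2\le\{1+o(1)\}\frac q{NI_{M'}(k)},\qquad
\E\|\widehat\beta-\beta\|_\Gamma^2\le\{1+o(1)\}\cR_{M'}+o(N^{-1}).
\]
\end{theorem}

The first bound is the Cram\'er--Rao bound for an analyst who has Gaussian records of length $M'$ and knows their covariance. By \eqref{eq:sizes}, $M'/M\to1$. For nearly every record length, this shortening has no effect on the constant.

\begin{corollary}[Exact minimax risk]\label{c:exact}
For each $N$, fix $P$, $c$ and an integer $M_0\le P/2$ such that (A1) and (A3) hold for $M_0<M\le2M_0$. For all but a vanishing fraction of these $M$, we have $\cR_{M'}=\{1+o(1)\}\cR_M$.

If also $N\cR_M\to\infty$, consider the minimax risk over $\beta\in\cB$ and all error distributions that satisfy (A2) and have time-averaged autocovariance $c$. This risk equals $\{1+o(1)\}\cR_M$, and $\widehat\beta$ attains it without knowledge of $c$.
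\end{corollary}

The proof of Theorem \ref{t:lower} follows Pinsker's argument, with the van Trees inequality \citep{gill1995} used to handle the design. The main step for Theorem \ref{t:upper} is Lemma \ref{l:block}. It rebuilds the optimal weights for the shortened record from the block averages, uniformly in $c$. After that reduction, a one-sided concentration bound for $\widehat S$ suffices.

\medskip
\textit{Random Intercept Example continued}: For large $M$ and small $|k|\delta$,
\[
I_M(k)\approx\frac1\rho+\frac{\pi^2M\delta^2k^2}{3\sigma^2}.
\]
The intercept therefore inflates the variance at about $1/(\delta\sqrt M)$ frequencies. Under working independence the variance is $\rho|D_M(k/P)|^2+\sigma^2/M$, which is inflated at about $1/\delta$ frequencies.

\subsection{Rates of Convergence}

For fixed $0<\alpha\le1$, let $\mathcal U_\alpha$ be the class of error distributions with $c(0)\le C_0$ and
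\[
c(0)-c(u)\le|u|^{2\alpha},\qquad |u|\le1 .
\]
The value $\alpha=1/2$ covers Ornstein--Uhlenbeck type curves, and $\alpha=1$ covers differentiable curves. Define
\begin{equation}\label{eq:psi}
\tau=\delta^\alpha+M^{-1/2},\qquad
\psi=(NM)^{-\frac{2s}{2s+1}}+\min\Bigl\{N^{-\frac{2s}{2s+1}},\ \frac\tau{N\delta}\Bigr\}.
\end{equation}
A \emph{pooled linear smoother} is an estimator of the form
\[
\check\beta(t)=\frac1{NM}\sum_{i,m}W(t,t_{im})X_iY_{im}
\]
with a nonrandom, square-integrable, $q\times q$ kernel $W$. This covers working-independence kernel and orthogonal series estimators with any bandwidth or shrinkage sequence.

\begin{theorem}[Minimax rate]\label{t:rate}
Assume (A1) and (A3).
\begin{itemize}
\item[(a)] The minimax risk over $\beta\in\cB$ and error distributions in $\mathcal U_\alpha$ that satisfy (A2) is of order $\psi$. The estimator $\widehat\beta$ attains this order without knowledge of $\alpha$ or $\sigma$.
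\item[(b)] Under a Gaussian random intercept of variance one, every pooled linear smoother satisfies
\[
\sup_{\beta\in\cB}\E\|\check\beta-\beta\|_\Gamma^2\gtrsim\min\Bigl\{N^{-\frac{2s}{2s+1}},\ \frac1{N\delta}\Bigr\}.
\]
\end{itemize}
\end{theorem}

At $\delta=1$, we recover the rate $(NM)^{-2s/(2s+1)}+N^{-1}$ that \citet{cai2011} found for independent designs. In that case $\Sigma$ is circulant, and the working-independence weights are optimal in \eqref{eq:capon}. For small $\delta$, using the dependence raises the effective number of subjects at a time point from $N\delta$ to $N\delta/\tau$.

When $\alpha=1$, the parametric rate $1/N$ is attainable exactly when
\[
M\gtrsim\max\{N^{1/(2s)},\ \delta^{-2}\}.
\]
Pooled smoothers can attain it only if $\delta$ is bounded away from zero. For instance, with $s=2$, $\delta\asymp N^{-1/5}$ and $M\ge N^{2/5}$, the optimal risk is of order $N^{-1}$. Every pooled linear smoother has worst-case risk at least of order $N^{-4/5}$.

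\subsection{Theory for General Entry Times and Links}\label{ss:general}

Now let time be the interval $[0,1]$. Subject $i$ is observed on a nonrandom set of at most $M$ consecutive points of the common grid $\{1/P,\dots,1\}$, and
\[
Y_i(t)=h\{X_i^\top\beta(t)\}+U_i(t)+\xi_i(t).
\]
The known function $h$ is infinitely differentiable with $h'>0$, which covers the log and logit links. The curve $\beta$ lies in a fixed ball of the Sobolev space $H^s[0,1]$, for an integer $s\ge2$, and $P\ge2s$. We replace the earlier assumptions by the following.
\begin{itemize}
\item[(B1)] The triples $(X_i,U_i,\xi_i)$ are independent and identically distributed, with $\|X_i\|\le C_0$ and $\Gamma\succeq\mI/C_0$. Given $X_i$, both $U_i(t)$ and $\xi_i(t)$ have mean zero and variance at most $C_0$, the $\xi_i(t)$ are uncorrelated, and $U_i(t)-U_i(t')$ has variance at most $C_0|t-t'|^{2\alpha}$.
\item[(B2)] The grid can be cut into $K\ge2$ consecutive blocks, each with between $M/C_0$ and $M/2$ points, so that any two adjacent blocks are observed in full on at least $N\delta/C_0$ subjects.
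\end{itemize}

The estimator is a composite estimator in the spirit of \citet{patterson1950}. For $j<K$, let $T_j(t)$ be the average of $X_iY_i(t)$ over the subjects observed throughout blocks $j$ and $j+1$, and put $T_K=T_{K-1}$. These averages are unbiased for
\[
\gamma(t)=F\{\beta(t)\},\qquad F(v)=\E\{X_ih(X_i^\top v)\}.
\]
Let $p_j$ be the mean of $T_j$ on block $j$. For $j<K$, let $p_j'$ be the mean of $T_j$ on block $j+1$ minus $p_j$. Combine levels and changes by
\begin{equation}\label{eq:chain}
\widehat x=\arg\min_x\ \sum_{j\le K}\|x_j-p_j\|^2+\tau^{-2}\sum_{j<K}\|x_{j+1}-x_j-p_j'\|^2,
\end{equation}
and set $\widetilde\gamma(t)=\widehat x_j+T_j(t)-p_j$ on block $j$.

Let $\widehat\gamma$ be the least squares fit to $\widetilde\gamma$ by piecewise polynomials of degree $s-1$ on $n_0$ equal cells. Here $n_0\le P/(2s)$ is the positive integer that minimizes
\begin{equation}\label{eq:n0}
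n_0^{-2s}+\min\{n_0/N,\ \tau/(N\delta)\}+n_0/(NM).
\end{equation}
Finally, let $\widehat F$ be the sample version of $F$. Define $\widehat\beta_h(t)$ to minimize $\|\widehat F(v)-\widehat\gamma(t)\|$ over a fixed closed ball that contains all possible values of $\beta$.

\begin{theorem}[Rate for general designs]\label{t:general}
Under (B1) and (B2),
\[
\E\int_0^1\|\widehat\beta_h-\beta\|^2\lesssim\psi+P^{-2s}.
\]
For the identity link, this is the minimax rate under every design that satisfies (B2).
\end{theorem}

The extra term $P^{-2s}$ is the usual discretization error of a common grid.

\section{Implementation}\label{s:impl}

The summaries $Z_i$ are obtained from $r$ moving sums. They cost $O(M\log^2N)$ operations per subject and can be computed in parallel, or on the device itself. All later steps use only $(X_i,A_i,Z_i)$, and their cost is bounded by a polynomial in $N$ that does not involve $M$. The only error covariance matrix to be inverted is $\widehat S$, whose order is at most $2\sqrt{N\delta}/\log N$.

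The shrinkage weights have the form $\widehat\lambda_k=(1-a_k/a)_+$ with $a\le a_{n+1}$, so they are found by a one-dimensional search. For the estimator of Section \ref{ss:general}, the combination \eqref{eq:chain} is a tridiagonal linear system.

\section{Discussion}\label{s:disc}

The information spectrum gives the value of within-subject dependence for any autocovariance. Under complete follow-up it explains why working independence performs well. Under staggered entry it shows that dependence can improve the rate, and that more frequent measurement can substitute for longer follow-up. Reducing records to smoothed block averages preserves this gain.

The results have limits. The covariates are constant in time, and observation times are unrelated to outcomes. The exact constant is proved for periodic time, uniform entry and the identity link; Theorem \ref{t:general} gives only the rate. For nonstationary errors, optimality is over all distributions with the same time-averaged autocovariance. An analyst who knew the full nonstationary covariance might do better. The shrinkage step uses $s$ and $B$, and the estimator of Section \ref{ss:general} also uses $\alpha$. Data-driven choice of these quantities, and confidence bands at the new rate, remain open.

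\appendix
\section{Proofs}

\subsection{Preliminaries}

Replacing $X_i$ by $\Gamma^{-1/2}X_i$ and $\beta$ by $\Gamma^{1/2}\beta$, we take $\Gamma=\mI$ in the proofs of Theorems \ref{t:lower}--\ref{t:rate}. The construction in Section \ref{s:est}, before its final truncation, is equivariant under this change.

Let $a_*$ solve $\sum_kV_ka_k(a_*-a_k)_+=B^2$, and put $u_k^\circ=V_k(a_*/a_k-1)_+$. Pinsker's formula states that
\begin{equation}\label{eq:pinsker}
\cR_M=\sum_kV_k(1-a_k/a_*)_+=\max\Bigl\{\sum_k\frac{u_kV_k}{u_k+V_k}:\ u_k\ge0,\ \sum_ka_k^2u_k\le B^2\Bigr\},
\end{equation}
with the maximum at $u^\circ$. Indeed, for feasible $u$ the criterion in \eqref{eq:R} is at least $\sum\{(1-\lambda_k)^2u_k+\lambda_k^2V_k\}\ge\sum u_kV_k/(u_k+V_k)$. Equality holds at $u=u^\circ$ and $\lambda_k=(1-a_k/a_*)_+$.

We use three known inequalities.
\begin{itemize}
\item[(T1)] \citep{gill1995}. Suppose a coefficient in a Gaussian linear model has Fisher information $\mathcal I$, and its prior has a compactly supported $C^1$ density with Fisher information $\mathcal I_0$. Then the Bayes quadratic risk is at least $1/(\mathcal I+\mathcal I_0)$.
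\item[(T2)] \citep[Theorem 1.1]{tropp2012}. Let $\overline H$ be the average of $m$ independent copies of a positive semidefinite $p\times p$ matrix $H$, with $\E H=\mI$ and $\|H\|\le\kappa$. For $0<\eta<1$, $\Pr(\|\overline H-\mI\|>\eta)\le2p\exp\{-m\eta^2/(3\kappa)\}$.
\item[(T3)] \citep[Theorem 3.1]{oliveira2013}. Suppose instead that $\E H=S$ and $\E(y^\top Hy)^2\le\kappa(y^\top Sy)^2$ for all $y$, where $\kappa>1$. With probability at least $1-2e^{-x}$,
\[
\overline H\succeq\bigl\{1-7\sqrt{\kappa(p+2x)/m}\bigr\}S .
\]
\end{itemize}

\subsection{Proof of Theorem \ref{t:lower}}

Expand each component of $\beta$ in the real basis $1$, $\sqrt2\cos2\pi kt$, $\sqrt2\sin2\pi kt$. Given the design, each record is Gaussian with covariance $\Sigma$. A constant coefficient has Fisher information $NI_M(0)$. For $k\ge1$, the informations of a cosine and a sine coefficient add up to $2NI_M(k)$ whatever the entry times, because $\Sigma$ is real and $|e_k(A_i)|=1$.

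Give the real coefficients independent priors. At frequencies $\pm k$, use a fixed density with Fisher information $\mathcal I_0$, rescaled by $t_k=t_{-k}$. Apply (T1) to each coefficient given the others. Convexity of $x\mapsto1/x$, applied to each cosine and sine pair, shows that the Bayes risk is at least
\begin{equation}\label{eq:bayes}
\sum_{k:\,t_k>0}\bigl\{V_k^{-1}+\mathcal I_0/(qt_k^2)\bigr\}^{-1}.
\end{equation}
Take the density $\cos^2(\pi x/2)$ on $[-1,1]$, for which $\mathcal I_0=\pi^2$, and take $qt_k^2=u_k^\circ$. This prior is supported on $\cB$, and \eqref{eq:pinsker} gives the first claim.

Now suppose $N\cR_M\to\infty$, and put $\eta_N=(N\cR_M)^{-1/2}$. Call $k$ exceptional if $a_k^2V_k>\eta_N$. Since $V_k\lesssim1/N$, exceptional frequencies have $a_k^2\gtrsim N\eta_N$. The equation for $a_*$ gives $\sum_ka_k^2V_k(1-a_k/a_*)_+\le B^2$. Exceptional frequencies therefore contribute $O\{1/(N\eta_N)\}=o(\cR_M)$ to \eqref{eq:pinsker}.

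Fix $\eta\in(0,1)$. By smoothly truncating a normal density, choose a symmetric density on some interval $[-\Lambda,\Lambda]$ with variance at most one and $\mathcal I_0\le1+\eta$. Set $t_k=0$ at exceptional frequencies, and elsewhere set
\[
qt_k^2=(1-\eta)\min(u_k^\circ,V_k/\eta).
\]
Then \eqref{eq:bayes} is at least $(1-\eta)(1+\eta)^{-2}\{1-o(1)\}\cR_M$.

Under this prior, $\sum a_k^2\|\theta_k\|^2$ has mean at most $(1-\eta)B^2$ and variance at most $\Lambda^4B^2\eta_N/\eta$. Hence $\Pr(\beta\notin\cB)\to0$. Clip any estimator coordinatewise to the support of the prior. This cannot increase its loss on that support, and afterwards the loss is at most $4\Lambda^2\sum_kqt_k^2\le8\Lambda^2\cR_M/\eta$. The event $\beta\notin\cB$ thus contributes $o(\cR_M)$ to the Bayes risk. Letting $\eta\downarrow0$ completes the proof. \qed

\subsection{Proofs of Theorem \ref{t:upper} and Corollary \ref{c:exact}}

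Let $\Omega=G\Sigma G^\top$. By (A3), $2^{-r}$ tends to zero faster than any power of $1/M$ or $1/N$.

\begin{lemma}[Block averages retain the information]\label{l:block}
For each $|k|\le n$ there is a nonrandom $y_k\in\C^J$ with $y_k^*z_k=1$ and
\[
y_k^*\Omega y_k+\nu\|y_k\|^2\le\{1+o(1)\}/I_{M'}(k).
\]
\end{lemma}

\begin{proof}
For $w\in\C^M$, write $w(x)=\sum_m\overline{w_m}\,e_m(x)$. By \eqref{eq:Sigma},
\[
w^*\Sigma w=\sum_lf_l|w(l/P)|^2+\sigma^2\int_0^1|w(x)|^2dx .
\]
This is a squared $L^2$ norm for a measure of total mass $c(0)+\sigma^2$.

Since $\Sigma$ is Toeplitz, there is a vector $w$ supported on the central $M'$ coordinates with $w(k/P)=1$ and $w^*\Sigma w=1/I_{M'}(k)$. It satisfies $\sigma^2\|w\|^2\le w^*\Sigma w\lesssim1$. Put $y=bGw$ and $w'=G^\top y$.

Because of the support of $w$, the sum $\sum_mg_mw_{jb+m}$ vanishes for every integer $j$ outside $\{0,\dots,J-1\}$. Thus $w'$ is obtained on $\mathbb Z$ by correlating $w$ with $g$, keeping every $b$th value, multiplying by $b$, and convolving with $g$. The transform of $g$ is $D_b^r$, so
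\[
w'(x)=D_b(x)^r\sum_{j=0}^{b-1}\overline{D_b(x+j/b)}^{\,r}\,w(x+j/b).
\]
Parseval's identity gives $\sum_{j=0}^{b-1}|D_b(x+j/b)|^2=1$. Hence $|D_b(x)D_b(x+j/b)|\le1/2$ for $1\le j<b$, and
\[
\sum_{j=1}^{b-1}|D_b(x)D_b(x+j/b)|^r\le2^{2-r}|D_b(x)|^2\{1-|D_b(x)|^2\}\le2^{-r}.
\]
It follows that
\begin{equation}\label{eq:alias}
\sup_x\bigl|w'(x)-|D_b(x)|^{2r}w(x)\bigr|\le2^{-r}\sqrt M\,\|w\|=o(1)(w^*\Sigma w)^{1/2}.
\end{equation}
Since $|D_b|\le1$, the triangle inequality yields $y^*\Omega y=w'^*\Sigma w'\le\{1+o(1)\}w^*\Sigma w$.

Next, $\cos v\ge1-v^2/2$ gives $|D_b(x)|^2\ge1-4(b^2-1)x^2$. For $|k|\le n$ we obtain $|D_b(k/P)|^{2r}\ge1-4r\Delta^2n^2=1-o(1)$. By \eqref{eq:alias}, $y^*z_k=w'(k/P)=1+o(1)$.

Finally, $G$ is nonnegative with row sums one and column sums at most $1/b$, so $\|G\|^2\le1/b$. Therefore $\nu\|y\|^2\le\nu b\|w\|^2\le w^*\Sigma w/(\sigma^2L)$. Rescaling $y$ proves the lemma.
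\end{proof}

\begin{lemma}[High frequencies are negligible]\label{l:tail}
Let $\mu_1$ be the part of $\mu$ in \eqref{eq:Z} with $|l|>d$. Then $\sup_a\|\mu_1(a)\|_F^2=o(\nu)$.
\end{lemma}

\begin{proof}
We have $\|z_l\|=\sqrt J\,|D_b(l/P)|^r$. For $d<|l|\le P/2$,
\[
|D_b(l/P)|\le\frac P{2b|l|}\le\frac1{\Delta|l|}\le\frac12 .
\]
For $|l|>\max(d,P/2)$, the Cauchy--Schwarz inequality gives $\sum\|\theta_l\|\lesssim\max(d,P)^{1/2-s}$. Using $Jb\le M\le P$,
\[
\nu^{-1}\sup_a\|\mu_1(a)\|_F^2\lesssim LM\{4^{-r}+\max(d,P)^{1-2s}\}\le LM4^{-r}+Ld^{2-2s}.
\]
This tends to zero because $d\ge\sqrt N/L$ and $s>1$.
\end{proof}

We now prove Theorem \ref{t:upper}. By (A3) and \eqref{eq:sizes},
\begin{equation}\label{eq:ratios}
d/N_1\lesssim(N\delta)^{-1/2}\le L^{-5},\qquad dJ/N_1\lesssim L^{-1}.
\end{equation}
Write $\E_1$ for expectation over a new subject, given group 1.

\medskip
\emph{Step 1: the pilot.} Let $\phi_i$ be the tensor product of $X_i$ with the real orthonormal trigonometric basis of degree $d$ evaluated at $A_i$. Then $\E\phi_i\phi_i^\top=\mI$ and $\|\phi_i\|^2\lesssim d$. Let $\cE_1$ be the event that the average of $\phi_i\phi_i^\top$ in group 1 is at least $\mI/2$ and that $\|\widehat\Gamma_1-\mI\|\le1/L$. By (T2) and \eqref{eq:ratios}, $\Pr(\cE_1^c)\lesssim e^{-L^2}$.

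Fix $y\in\C^J$. The error in the least squares coefficients of $y^*Z_i$ is the inverse Gram matrix times the average of
\[
\phi_i\,y^*\{G\varepsilon_i+\mu_1(A_i)X_i\}.
\]
These vectors are independent. They have mean zero because $\E(\varepsilon_i\mid X_i,A_i)=0$ and $\mu_1$ has no frequencies with $|l|\le d$. Their second moment is $O\{d(y^*\Omega y+\nu\|y\|^2)\}$. Lemma \ref{l:tail} and \eqref{eq:ratios} now give
\begin{equation}\label{eq:pilot}
\E\Bigl[1_{\cE_1}\,\E_1\bigl|y^*(\mu-\widetilde\mu)(A)X\bigr|^2\Bigr]=o(1)\,(y^*\Omega y+\nu\|y\|^2).
\end{equation}

\emph{Step 2: the weight matrix.} Work on $\cE_1$, where $q\omega=\{1+o(1)\}\|X\|^2$. Let $S=\E_1(\omega RR^\top)+\nu\mI$. Since $X$ is independent of $(A,\varepsilon)$ and $\E(\varepsilon\mid X,A)=0$,
\begin{equation}\label{eq:S}
y^*Sy=(\E_1\omega)\,y^*\Omega y+\E_1\bigl\{\omega|y^*(\mu-\widetilde\mu)(A)X|^2\bigr\}+\nu\|y\|^2 .
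\end{equation}
For real $y$, write
\[
y^\top R=y^\top G\varepsilon+Q+y^\top\mu_1(A)X,
\]
where $Q$ is a linear combination of the coordinates of $\phi$. Then $Q^2\lesssim d\,\E_1Q^2$ pointwise, and $Q$ is orthogonal to the last term. For any unit vector $f$, we have $\E\{\|X\|^2(f^\top X)^2\}\ge\E(f^\top X)^4\ge1$. Applying this conditionally on $A$ in \eqref{eq:S} gives
\[
y^\top Sy\gtrsim y^\top\Omega y+\E_1Q^2+\nu\|y\|^2 .
\]
By (A2), Lemma \ref{l:tail} and $\sqrt N/L\le d$,
\[
\E_1\{\omega(y^\top R)^2+\nu\|y\|^2\}^2\lesssim d(y^\top\Omega y)^2+d(\E_1Q^2)^2+\nu^2\|y\|^4\lesssim d(y^\top Sy)^2 .
\]
Apply (T3) with $x=L^2$, and use \eqref{eq:ratios}. On an event $\cE_2$ of conditional probability at least $1-2e^{-L^2}$,
\begin{equation}\label{eq:lowertail}
\widehat S\succeq\{1-o(1)\}S .
\end{equation}
Both matrices are real, so this also holds for complex quadratic forms.

The vector $\widehat y_k$ minimizes $y^*\widehat Sy$ subject to $y^*z_k=1$. Compare it with the nonrandom $y_k$ of Lemma \ref{l:block}. By \eqref{eq:pilot} and \eqref{eq:S},
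\begin{equation}\label{eq:EV}
\E(1_{\cE_1}\widehat V_k)\le\frac qN\,\E(1_{\cE_1}y_k^*Sy_k)\le\{1+o(1)\}\frac q{NI_{M'}(k)} .
\end{equation}

\emph{Step 3: the correction.} Let $\cE_3=\{\|\widehat\Gamma_3-\mI\|\le1/L\}$ and $\cE=\cE_1\cap\cE_2\cap\cE_3$. Then $\Pr(\cE^c)\lesssim e^{-L^2}$. Condition on groups 1 and 2 and on the covariates of group 3. For $i$ in group 3, the conditional mean of $\overline{e_k(A_i)}\,\widehat y_k^*R_i$ is $X_i^\top\zeta_k$, where
\[
\zeta_k=\int_0^1\overline{e_k(a)}\{\widehat y_k^*(\mu-\widetilde\mu)(a)\}^\top da .
\]
Since $\widehat y_k^*z_k=1$, the first term in \eqref{eq:thetahat} equals $\theta_k-\zeta_k$. The second term has conditional mean $\zeta_k$. Thus $\widehat\theta_k$ is conditionally unbiased on $\cE$.

On $\cE$ we also have $\|\widehat\Gamma_3^{-1}X_i\|^2\le\{1+o(1)\}q\omega_i$. Add the conditional variances of the independent summands, and average over the covariates of group 3. On $\cE_1\cap\cE_2$, \eqref{eq:lowertail} gives
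\begin{equation}\label{eq:condvar}
\E\bigl(1_{\cE_3}\|\widehat\theta_k-\theta_k\|^2\mid\text{groups 1, 2}\bigr)\le\{1+o(1)\}\frac q{N_3}\widehat y_k^*S\widehat y_k\le\{1+o(1)\}\widehat V_k .
\end{equation}
For large $N$, the final truncation cannot increase the loss, and it bounds the loss by $O(N^2)$. The event $\cE^c$ therefore contributes $O(N^2e^{-L^2})=o\{1/(NM)\}$. Together with \eqref{eq:capon} and \eqref{eq:EV}, this proves the first bound of the theorem.

\medskip
\emph{Step 4: shrinkage.} The weights $\widehat\lambda_k$ depend only on groups 1 and 2. Conditional unbiasedness and \eqref{eq:condvar} give
\[
\E\bigl(1_\cE\|\widehat\beta-\beta\|^2\bigr)\le\{1+o(1)\}\,\E\Bigl[1_{\cE_1}\Bigl\{B^2\sup_k\frac{(1-\widehat\lambda_k)^2}{a_k^2}+\sum_{|k|\le n}\widehat\lambda_k^2\widehat V_k\Bigr\}\Bigr].
\]
Replace $\widehat\lambda$ by the nonrandom sequence that attains $\cR_{M'}$, cut off at $|k|=n$. This can only increase the criterion. By \eqref{eq:EV}, the right side is at most $\{1+o(1)\}(\cR_{M'}+B^2n^{-2s})$. Finally, $n^{-2s}\lesssim N^{-s}L^{6s}=o(1/N)$. \qed

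\medskip
\emph{Proof of Corollary \ref{c:exact}.} By \eqref{eq:capon}, $\cR_M$ is nonincreasing in $M$, and $\cR_1\lesssim M\cR_M$. Put $m_0=\lfloor6M_0/L^2\rfloor$, so that $M'\ge M-m_0$. Telescoping gives
\[
\frac1{M_0}\sum_{M_0<M\le2M_0}\log\frac{\cR_{M-m_0}}{\cR_M}\le\frac{m_0}{M_0}\log\frac{\cR_1}{\cR_{2M_0}}\lesssim\frac1L .
\]
The summands are nonnegative, so all but a fraction $O(L^{-1/2})$ of them are at most $L^{-1/2}$. For large $N$, the stationary Gaussian errors with autocovariance $c$ satisfy (A2). Theorems \ref{t:lower} and \ref{t:upper} give the remaining claim. \qed

\subsection{Proof of Theorem \ref{t:rate}}

\emph{Upper bound in (a).} We first show that, for errors in $\mathcal U_\alpha$ and every $x\ge1$,
\begin{equation}\label{eq:sum}
\sum_{|k|\le x}\frac1{I_M(k)}\lesssim\min\Bigl(x,\ \frac xM+\frac\tau\delta\Bigr).
\end{equation}
The bound $x$, and hence the case $M=1$, follows from \eqref{eq:capon}. Let $M\ge2$ and $\Pi=\mI-\one\one^\top/M$. Then $\Pi\Sigma\Pi=H+\sigma^2\Pi$, where $H\succeq0$ and
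\[
\tr H=\frac1M\sum_{m,m'}\bigl[c(0)-c\{(m-m')/P\}\bigr]\le M\delta^{2\alpha}.
\]
For $|k|\le P/2$,
\[
\|\Pi v_k\|^2=M\{1-|D_M(k/P)|^2\}\gtrsim M\min(1,k^2\delta^2).
\]
For $|k|\delta\le1/2$, this follows from $1-\cos2\pi v\ge8v^2$ on $|v|\le1/2$. Otherwise it follows from $|D_M(k/P)|\le[M\sin\{\pi/(2M)\}]^{-1}\le2^{-1/2}$.

For $k\ne0$, take $w=\Pi v_k/\|\Pi v_k\|^2$ in \eqref{eq:capon}. Within $|k|\le P/2$, this gives
\[
\frac1{I_M(k)}\lesssim\frac{\tau^2}{k^2\delta^2}\quad(0<|k|\le1/\delta),\qquad
\frac1{I_M(k)}\lesssim\frac{v_k^*Hv_k}{M^2}+\frac1M\quad(|k|>1/\delta).
\]
Combined with $1/I_M(k)\lesssim1$, the frequencies $|k|\le1/\delta$ contribute $O(1+\tau/\delta)$. This is $O(\tau/\delta)$ because $\tau\ge\delta$. For the other frequencies, $\sum_{k\bmod P}v_kv_k^*=P\mI$ implies
\[
M^{-2}\sum_{k\bmod P}v_k^*Hv_k\le\delta^{2\alpha-1}\le\tau/\delta .
\]
This proves \eqref{eq:sum} for $x\le P/2$. For larger $x$, the function $I_M$ has period $P$, so the sum is $O\{(x/P)(P/M+\tau/\delta)\}=O(x/M)$.

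Choose $\lambda_k=1(|k|\le x)$ in \eqref{eq:R}, with $x=N^{1/(2s+1)}$ or $x=(NM)^{1/(2s+1)}$. Then \eqref{eq:sum} gives $\cR_M\lesssim\psi$. The same bound holds for $\cR_{M'}$ because $M/2\le M'\le M$. Since $\psi\gtrsim1/N$, Theorem \ref{t:upper} gives the upper bound.

\medskip
\emph{Lower bound in (a).} Take stationary Gaussian $U_i$ with
\[
f_l=c_1\bigl\{1(l=0)+\delta^{2\alpha+1}(1+\delta^2l^2)^{-2}\bigr\}.
\]
Then $c(0)\lesssim c_1$ and $c(0)-c(u)\lesssim c_1\delta^{2\alpha}\min(1,u^2/\delta^2)\le c_1|u|^{2\alpha}$. The errors belong to $\mathcal U_\alpha$ for a small constant $c_1>0$.

For any smooth periodic function $\varphi=\sum_l\varphi_le_l$, \eqref{eq:Sigma} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:dual}
I_M(k)=\sup_w\frac{|w^*v_k|^2}{w^*\Sigma w}\le\sum_l\frac{|\varphi_l|^2}{f_l}+\frac1{\sigma^2}\sum_{m=0}^{M-1}\bigl|(e_k-\varphi)(m/P)\bigr|^2 .
\end{equation}
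With $\varphi=1$, we get $I_M(k)\lesssim1+Mk^2\delta^2$. This is bounded for $|k|\le M^{-1/2}/\delta$.

Next let $|k|\le\delta^{\alpha-1}$. If $\delta>1/4$, then $f_k\gtrsim1$, and $\varphi=e_k$ gives $I_M(k)\lesssim1$. If $\delta\le1/4$, fix a smooth function $\chi$ that equals one on $[0,1]$ and is supported in $[-1,2]$. Put $\varphi(t)=1+\{e_k(t)-1\}\chi(t/\delta)$ on $[-1/4,3/4]$, extended periodically. The last sum in \eqref{eq:dual} vanishes. Both $|\varphi-1|$ and $\delta^2|\varphi''|$ are $O(|k|\delta)$, and they vanish outside an interval of length $3\delta$. Hence
\[
I_M(k)\lesssim1+\delta^{-2\alpha-1}\int\bigl(|\varphi-1|^2+\delta^4|\varphi''|^2\bigr)\lesssim1+k^2\delta^{2-2\alpha}\lesssim1 .
\]

Thus $V_k\gtrsim1/N$ for $|k|\le\tau/(2\delta)$. In addition, $V_k\gtrsim1/(NM)$ for every $k$. In \eqref{eq:pinsker}, take $u_k$ to be a small constant times $x^{-2s-1}1(|k|\le x)$, which is feasible for $x\ge1/2$. The choices
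\[
x=\min\{\tau/(2\delta),\ N^{1/(2s+1)}\}\qquad\text{and}\qquad x=(NM)^{1/(2s+1)}
\]
give the two terms of $\psi$. So $\cR_M\gtrsim\psi$, and Theorem \ref{t:lower} applies. This argument does not use (A3).

\medskip
\emph{Part (b).} Expand $W(t,t')=\sum_{k,l}W_{kl}e_k(t)\overline{e_l(t')}$. The $k$th Fourier coefficient of $\check\beta$ has mean $\sum_lW_{kl}\theta_l$. The random intercepts contribute a term that is uncorrelated with the rest and has second moment
\[
N^{-1}\sum_l\|W_{kl}\|_F^2\,|D_M(l/P)|^2 .
\]
Let $x=\min\{1/(2\delta),N^{1/(2s+1)}\}$. For $|k|\le x$, we have $|D_M(k/P)|\ge2/\pi$. Give the real Fourier coefficients of $\beta$ at these frequencies independent random signs and magnitude $c_2N^{-1/2}$, and set the others to zero. For a small constant $c_2$, every such $\beta$ lies in $\cB$. The average risk is at least a constant times
\[
N^{-1}\sum_{|k|\le x}\bigl(\|W_{kk}-\mI\|_F^2+\|W_{kk}\|_F^2\bigr)\gtrsim x/N .
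\]
This proves (b). \qed

\subsection{Proof of Theorem \ref{t:general}}

Write $X_iY_i(t)=\gamma(t)+\widetilde U_i(t)+X_i\xi_i(t)$. Since $s\ge2$, the curve $\beta$ is bounded and Lipschitz. Hence $\widetilde U_i$ has mean zero, bounded variance, and increments of variance $O(|t-t'|^{2\alpha})$. Also, $\gamma$ lies in a fixed ball of $H^s$.

We treat one coordinate of $\gamma$ at a time. Covariance operators refer to the grid norm $\{P^{-1}\sum_tf(t)^2\}^{1/2}$. Note that $K\asymp1/\delta$. Each subject covers at most $C_0$ blocks, so $T_j$ and $T_{j'}$ are independent when $|j-j'|>C_0$.

The variances of $p_j$ and $p_j'/\tau$ are $O\{1/(N\delta)\}$. Their joint covariance matrix has a bounded number of nonzero entries per row, so its norm is of the same order. Let $\nabla$ be the first difference matrix. The least squares solution \eqref{eq:chain} is unbiased for the block means of $\gamma$, and
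\[
\operatorname{Cov}(\widehat x)\preceq\frac C{N\delta}(\mI+\tau^{-2}\nabla^\top\nabla)^{-1}
\]
for a constant $C$. The eigenvalues of $\nabla^\top\nabla$ are $4\sin^2\{\pi k/(2K)\}\ge4k^2/K^2$ for $0\le k<K$. The inverse matrix above therefore has norm one and trace $O(1+\tau K)=O(\tau K)$.

The estimate $\widetilde\gamma$ is unbiased on the grid, and its error has three parts.
\begin{itemize}
\item The piecewise constant part comes from $\widehat x$. Its covariance operator has norm $O(1/N)$ and trace $O\{\tau/(N\delta)\}$.
\item The within-block deviations of the $\widetilde U_i$ contribute trace $O(\delta^{2\alpha}/N)$ per block, and distant blocks are independent. This part has norm $O(1/N)$ and trace $O\{\delta^{2\alpha}/(N\delta)\}$.
\item The within-block deviations of the $X_i\xi_i(t)$ are an orthogonal projection of uncorrelated variables with variance $O\{1/(N\delta)\}$. This part has norm $O\{1/(N\delta P)\}=O\{1/(NM)\}$.
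\end{itemize}
Projection onto a space of dimension $sn_0$ therefore leaves total variance of order at most
\[
\min\{n_0/N,\ \tau/(N\delta)\}+n_0/(NM).
\]

Each cell contains at least $2s-1$ equally spaced grid points, so the grid norm and the $L^2$ norm are uniformly equivalent on the piecewise polynomials. Taylor expansion on each cell approximates $\gamma$ with squared error $O(n_0^{-2s})$ in both norms. Thus $\E\int\|\widehat\gamma-\gamma\|^2$ is at most a constant times \eqref{eq:n0}. Take $n_0$ of order $N^{1/(2s+1)}$ or $(NM)^{1/(2s+1)}$, capped at $P/(2s)$. The minimum of \eqref{eq:n0} is then seen to be $O(\psi+P^{-2s})$.

On the fixed ball, the Jacobian of $F$ is at least a positive constant times $\mI$. The definition of $\widehat\beta_h$ therefore gives
\[
\|\widehat\beta_h(t)-\beta(t)\|\lesssim\|\widehat\gamma(t)-\gamma(t)\|+\sup_v\|\widehat F(v)-F(v)\| .
\]
Each derivative of $\widehat F-F$ is an average of $N$ independent, bounded, centered terms. By Sobolev embedding in $v$, the supremum has second moment $O(1/N)=O(\psi)$. This proves the upper bound.

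For the lower bound, take the identity link and restrict to periodic curves in $\cB$, with $B$ small enough that $\cB$ lies in the given ball of $H^s$. Use the stationary Gaussian errors from the proof of Theorem \ref{t:rate}(a), with $\sigma=1$; they satisfy (B1). Extending every record to length $M$ on the circle can only help an estimator. Theorem \ref{t:lower} holds for arbitrary entry times, so the minimax risk is at least of order $\psi$. Finally, for a small constant vector $v$, the two curves $\pm vP^{-s}\sin(2\pi Pt)$ lie in the Sobolev ball and agree on the grid. The risk is therefore also at least of order $P^{-2s}$. \qed

\end{document}
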